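\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\Ws}{W$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\votimes}{\mathbin{\bar{\otimes}}}
\newcommand{\HH}{\mathfrak{H}}

\title[The AP, the SOAP, and exactness]
{A short proof of Suzuki's theorems on the approximation property of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Suzuki proved that if a locally compact group $G$ has the approximation property (AP), then a reduced crossed product $A\rc G$ has the (strong) operator approximation property precisely when $A$ does. He and, independently, Crann and Neufang also proved that such a group is exact. We derive both theorems, in full generality, from one orthogonality argument in the regular representation. Neither mollification nor operator-valued weights are needed.
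\end{abstract}
\maketitle

\section{Introduction}
The approximation property (AP) of Haagerup and Kraus \cite{HK} is a weak form of amenability which still allows one to do Fourier analysis in crossed products. For a discrete group with the AP, each element of a reduced crossed product lies in the closed linear span of the terms of its Fourier series (see \cite{Suz17}, \cite{UZ}). For a non-discrete group, a general element has no Fourier coefficients, and some substitute has to be found.

Suzuki overcame this difficulty in \cite{Suz}. For a locally compact group $G$ with the AP and a $G$-\Cs-algebra $A$, he proved
\[A \text{ has the SOAP} \iff A\rc G \text{ has the SOAP},\]
where SOAP stands for the strong operator approximation property. He proved the same for the operator approximation property (OAP), and showed that $G$ is exact. His method is to mollify an element on both sides, to show by a pointwise estimate that the result is a continuous $A$-valued function, and to cut this function down by a compactly supported multiplier. The resulting maps factor completely boundedly through algebras $C_0(V)\otimes A$ with $V\subset G$.

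Crann and Neufang \cite{CN} obtained exactness independently. They deduce it from a slice map property for crossed products, which rests on a Fej\'er theorem proved with the dual operator-valued weight. The version of this slice map property for dual operator spaces was reproved by Andreou \cite{An1}, \cite{An2} using comodules, and was extended to quantum groups in \cite{CDK}. For the SOAP there are other approaches when $G$ is amenable \cite{NS} or discrete \cite{MT}.

In this paper we reach both theorems without expanding anything in a Fourier integral. In the regular representation, an element $x\in A\rc G$ has slices $E_{\xi,\eta}(x)\in A$. Suppose that a functional $\langle\,\cdot\,v,w\rangle$ annihilates all two-sided translates of these slices. This says that $x$ maps $L^2(G,\HH_v)$ into the orthogonal complement of $L^2(G,\HH_w)$, where $\HH_v$ and $\HH_w$ are spanned by the $G$-orbits of $v$ and $w$. The unitary in Fell's absorption principle preserves both subspaces, and the definition of the AP then gives $\langle xv,w\rangle=0$. So $x$ lies in the closed span of the translates of its slices (Proposition \ref{Prop:span}). Each translated slice map factors through $A$ itself, and the two theorems follow.

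Our contribution is this orthogonality argument, which we have not seen elsewhere, and the resulting route to the theorems. The other ingredients are known, but we prove all of them. Lemma \ref{Lem:Q} is a condensed form of the \Cs-parts of Lemmas 3.1 and 3.2 of \cite{Suz}, which build on \cite{HK}. The \emph{statement} of Proposition \ref{Prop:span} is equivalent to the slice map property of \cite{CN}. Lemma \ref{Lem:transfer} and the passage from $A\rc G$ back to $A$ are adapted from Theorems 3.1 and 3.2 of Nilsen and Smith \cite{NS}, who use the same slices.

\section{Preliminaries}
Only the standard facts collected in this section are used without proof. They can be found in \cite{Ped} for crossed products, in \cite{Ey}, \cite{dCH}, \cite{HK} for multipliers, and in \cite{BO} for tensor products. No separability, unitality, or unimodularity is assumed.

\subsection{Notations}
We write $\otimes$ for the minimal tensor product and for the Hilbert space tensor product, and $\votimes$ for that of von Neumann algebras. Inner products are linear in the first variable. The algebras of compact and of bounded operators on $\ell^2(\mathbb{N})$ are denoted by $\mathbb{K}$ and $\mathbb{B}$.

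Let $G$ be a locally compact group, with left Haar measure $ds$ and left regular representation $\lambda$. Let $A$ be a $G$-\Cs-algebra, that is, a \Cs-algebra with a point-norm continuous action $\alpha$ of $G$. Given a faithful non-degenerate representation $A\subset\mathbb{B}(\HH)$, the regular representation of $C_c(G,A)$ on $L^2(G,\HH)=L^2(G)\otimes\HH$ is
\begin{equation}\label{eq:reg}
[\pi(y)\zeta](t)=\int_G\alpha_{t^{-1}}(y(s))\,\zeta(s^{-1}t)\,ds.
\end{equation}
The norm $\|y\|:=\|\pi(y)\|$ does not depend on the representation of $A$, and $A\rc G$ is the completion of $C_c(G,A)$ in this norm.

The multiplier algebra of $A\rc G$ contains a non-degenerate copy of $A$ and a strictly continuous unitary representation $u$ of $G$, with
\[u_sau_s^\ast=\alpha_s(a),\qquad y=\int_G y(s)u_s\,ds\qquad(a\in A,\ y\in C_c(G,A)).\]
For $h\in C_c(G)$ we put $u(h):=\int_G h(s)u_s\,ds$. Then $au(h)$ is the function $s\mapsto h(s)a$, so it belongs to $A\rc G$. Thus, for $g,h\in C_c(G)$, the maps $a\mapsto au(h)$ and $a\mapsto u(g)au(h)$ are completely bounded from $A$ to $A\rc G$.

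\subsection{Haagerup--Kraus's approximation property}
The Fourier algebra $A(G)$ consists of the functions
\[\varphi_{\xi,\eta}(s):=\langle\lambda_s\xi,\eta\rangle\qquad(\xi,\eta\in L^2(G)).\]
The space $M_0A(G)$ consists of the bounded continuous functions $\varphi$ on $G$ for which $\lambda_s\mapsto\varphi(s)\lambda_s$ extends to a normal completely bounded map $\mathrm{M}_\varphi$ on the group von Neumann algebra $L(G)$. It is normed by $\|\varphi\|_{M_0A(G)}:=\|\mathrm{M}_\varphi\|_{\mathrm{cb}}$, and it contains $A(G)$ and the constant function $1$. For every Hilbert space $\HH$, the map $\mathrm{M}_\varphi\otimes\id$ extends to a normal map $\mathrm{M}_\varphi\votimes\id$ on $L(G)\votimes\mathbb{B}(\HH)$ of norm at most $\|\varphi\|_{M_0A(G)}$.

Let $Q(G)$ be the norm closure in $M_0A(G)^\ast$ of the functionals $\varphi\mapsto\int_G\varphi(s)k(s)\,ds$ with $k\in L^1(G)$.

\begin{Def}[\cite{HK}]
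The group $G$ has the \emph{AP} if some net $(\varphi_i)$ in $A(G)$ satisfies $\omega(\varphi_i)\to\omega(1)$ for every $\omega\in Q(G)$.
\end{Def}

\subsection{Operator approximation properties}
A completely bounded map $T\colon B\to C$ between \Cs-algebras induces a bounded map $\id_D\otimes T\colon D\otimes B\to D\otimes C$ for every \Cs-algebra $D$. We say that $B$ has the \emph{$D$-OAP} if there is a net of bounded finite rank maps $T_i\colon B\to B$ such that
\[\|(\id_D\otimes T_i)(x)-x\|\to0\qquad\text{for all }x\in D\otimes B.\]
The \emph{OAP} is the case $D=\mathbb{K}$, and the \emph{SOAP} is the case $D=\mathbb{B}$.

\section{Main Theorems}
Fix a locally compact group $G$ and a $G$-\Cs-algebra $A$. Let $A\rc G\subset\mathbb{B}(\HH)$ be the universal representation of the \Cs-algebra $A\rc G$. Every bounded functional on $A\rc G$ is a linear combination of states, and hence has the form $\langle\,\cdot\,v,w\rangle$ with $v,w\in\HH$. The multiplier algebra also acts faithfully on $\HH$, and we use the resulting inclusion $A\subset\mathbb{B}(\HH)$ to define $\pi$ by \eqref{eq:reg}.

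Define a unitary $W$ on $L^2(G,\HH)$ by $[W\zeta](t):=u_t^\ast\zeta(t)$. Since $u_t\,\alpha_{t^{-1}}(a)\,u_{s^{-1}t}^\ast=au_s$ for $a\in A$, we have Fell's absorption formula
\begin{equation}\label{eq:Fell}
W^\ast\pi(y)W=\int_G\lambda_s\otimes y(s)u_s\,ds\qquad(y\in C_c(G,A)),
\end{equation}
where the integral is taken ultraweakly in $L(G)\votimes\mathbb{B}(\HH)$. This formula supplies the elements of $Q(G)$ on which the AP will be tested.

\begin{Lem}\label{Lem:Q}
Let $v,w\in\HH$. For each $x\in A\rc G$ there is $\omega_x\in Q(G)$ such that, for all $\xi,\eta\in L^2(G)$,
\[\omega_x(1)=\langle xv,w\rangle,\qquad
\omega_x(\varphi_{\xi,\eta})=\langle\pi(x)W(\xi\otimes v),W(\eta\otimes w)\rangle.\]
\end{Lem}
\begin{proof}
For $y\in C_c(G,A)$ and $\varphi\in M_0A(G)$, let $\varphi y$ be the pointwise product and put
\[\omega_y(\varphi):=\langle(\varphi y)v,w\rangle=\int_G\varphi(s)\langle y(s)u_sv,w\rangle\,ds.\]
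This is integration against a function in $C_c(G)$, so $\omega_y\in Q(G)$. The first identity is clear for $y$, and the second follows from \eqref{eq:Fell}. By \eqref{eq:Fell} again, the normal map $\mathrm{M}_\varphi\votimes\id$ sends $W^\ast\pi(y)W$ to $W^\ast\pi(\varphi y)W$. Hence $\|\varphi y\|\leq\|\varphi\|_{M_0A(G)}\|y\|$, and so $\|\omega_y\|\leq\|y\|\|v\|\|w\|$. Therefore $y\mapsto\omega_y$ extends to a bounded linear map $A\rc G\to Q(G)$, and both identities persist by continuity.
\end{proof}

For $\xi,\eta\in C_c(G)$ and $x\in A\rc G$, define the \emph{slice} $E_{\xi,\eta}(x)\in\mathbb{B}(\HH)$ by
\begin{equation}\label{eq:slice}
\langle E_{\xi,\eta}(x)v,w\rangle=\langle\pi(x)(\xi\otimes v),\eta\otimes w\rangle\qquad(v,w\in\HH).
\end{equation}
The map $E_{\xi,\eta}$ is the $\ast$-homomorphism $\pi$ multiplied on each side by a fixed operator, so it is completely bounded. For $y\in C_c(G,A)$, formula \eqref{eq:reg} gives
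\begin{equation}\label{eq:formula}
E_{\xi,\eta}(y)=\int_G\int_G\xi(s^{-1}t)\overline{\eta(t)}\,\alpha_{t^{-1}}(y(s))\,ds\,dt.
\end{equation}
The integrand is in $C_c(G\times G,A)$. By density, $E_{\xi,\eta}$ therefore maps $A\rc G$ into $A$.

We now come to the orthogonality argument.

\begin{Prop}\label{Prop:span}
If $G$ has the AP, then every $x\in A\rc G$ belongs to the norm closed linear span of
\[\{u(g)E_{\xi,\eta}(x)u(h):g,h,\xi,\eta\in C_c(G)\}.\]
\end{Prop}
\begin{proof}
Suppose that a functional $\langle\,\cdot\,v,w\rangle$ vanishes on this set. By the Hahn--Banach theorem, it is enough to show that $\langle xv,w\rangle=0$.

For $\xi,\eta\in C_c(G)$, the continuous function
\[(s,t)\mapsto\langle E_{\xi,\eta}(x)u_tv,u_s^\ast w\rangle\]
has integral zero against $g(s)h(t)$ for all $g,h\in C_c(G)$, so it is identically zero. Let $\HH_v$ and $\HH_w$ be the closed linear spans of $\{u_tv:t\in G\}$ and $\{u_tw:t\in G\}$. By \eqref{eq:slice}, linearity, and continuity,
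\[\pi(x)\bigl(L^2(G)\otimes\HH_v\bigr)\perp L^2(G)\otimes\HH_w.\]
Since $\HH_v$ and $\HH_w$ are $u$-invariant, $W$ preserves $L^2(G)\otimes\HH_v$ and $L^2(G)\otimes\HH_w$. The functional $\omega_x\in Q(G)$ of Lemma \ref{Lem:Q} thus satisfies
\[\omega_x(\varphi_{\xi,\eta})=\langle\pi(x)W(\xi\otimes v),W(\eta\otimes w)\rangle=0\qquad(\xi,\eta\in L^2(G)).\]
So $\omega_x$ vanishes on $A(G)$, and the AP gives $\langle xv,w\rangle=\omega_x(1)=0$.
\end{proof}

The passage to finite rank maps is formal.

\begin{Lem}\label{Lem:transfer}
Let $D$ be $\mathbb{K}$ or $\mathbb{B}$, and let $B$ and $C$ be \Cs-algebras. Assume that each $x\in D\otimes B$ lies in the closed linear span of the elements $(\id_D\otimes SR)(x)$, where $R\colon B\to C$ and $S\colon C\to B$ are completely bounded. If $C$ has the $D$-OAP, then so does $B$.
\end{Lem}
\begin{proof}
Let $(T_i)$ witness the $D$-OAP of $C$, and let $x\in D\otimes B$. The closure of
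\[\{(\id_D\otimes T)(x):T\colon B\to B\text{ bounded and of finite rank}\}\]
is a linear subspace. It contains each $(\id_D\otimes SR)(x)=\lim_i(\id_D\otimes ST_iR)(x)$, and hence it contains $x$. To approximate $x_1,\dots,x_n\in D\otimes B$ with a single $T$, apply this to $\mathrm{diag}(x_1,\dots,x_n)\in M_n(D)\otimes B$, using $M_n(D)\cong D$.
\end{proof}

\begin{Thm}[\cite{Suz}, Theorem 3.6]\label{Thm:SOAP}
Suppose that the locally compact group $G$ has the AP. For every $G$-\Cs-algebra $A$, the SOAP of $A\rc G$ is equivalent to the SOAP of $A$, and the OAP of $A\rc G$ is equivalent to the OAP of $A$. In particular, $\rg(G)=\mathbb{C}\rc G$ has both properties.
\end{Thm}
\begin{proof}
Let $D$ be $\mathbb{K}$ or $\mathbb{B}$, and let $G$ act on $D\otimes A$ by $\id_D\otimes\alpha$. Using a tensor product representation of $D\otimes A$ in \eqref{eq:reg}, we identify
\[(D\otimes A)\rc G=D\otimes(A\rc G).\]
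Under this identification, the multipliers $u(h)$ for $D\otimes A$ are $1\otimes u(h)$. The slice maps for $D\otimes A$ are $\id_D\otimes E_{\xi,\eta}$, as \eqref{eq:formula} shows on elementary tensors.

Assume that $A$ has the $D$-OAP. Proposition \ref{Prop:span}, applied to $D\otimes A$, verifies the hypothesis of Lemma \ref{Lem:transfer} for $B=A\rc G$ and $C=A$, with the maps $R=E_{\xi,\eta}$ and $S(a)=u(g)au(h)$. Hence $A\rc G$ has the $D$-OAP.

The converse holds for every $G$ (cf.\ \cite{NS}). Fix $h\geq0$ in $C_c(G)$ with $h(e)>0$. The convolution $h\ast h$ is continuous, non-negative, and positive at $e$. So for each neighborhood $U$ of $e$ there is $\eta_U\geq0$ in $C_c(G)$, supported in $U$, such that $(h\ast h)\eta_U$ has integral $1$. By \eqref{eq:formula}, for $a\in A$,
\[E_{h,\eta_U}(au(h))=\int_G(h\ast h)(t)\,\eta_U(t)\,\alpha_{t^{-1}}(a)\,dt\longrightarrow a\]
in norm as $U$ shrinks to $e$. Applied to $D\otimes A$, this verifies the hypothesis of Lemma \ref{Lem:transfer} for $B=A$ and $C=A\rc G$, with the maps $R(a)=au(h)$ and $S=E_{h,\eta_U}$. Hence the $D$-OAP passes from $A\rc G$ to $A$.
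\end{proof}

We turn to exactness. Let $I$ be a closed $G$-invariant ideal of $A$, and let $q\colon A\to A/I$ be the quotient map. Then $y\mapsto q\circ y$ extends to a surjective $\ast$-homomorphism $\tilde q\colon A\rc G\to(A/I)\rc G$. Its kernel contains the closed ideal $I\rc G$, which is the closure of $C_c(G,I)$. The group $G$ is \emph{exact} \cite{KW} if $\ker\tilde q=I\rc G$ for all $A$ and $I$. Before \cite{Suz} and \cite{CN}, the next theorem was known for discrete groups \cite{HK} and for second countable weakly amenable groups \cite{BCL}.

\begin{Thm}[\cite{Suz}, Theorem 3.7; \cite{CN}]\label{Thm:exact}
If a locally compact group $G$ has the AP, then $G$ is exact.
\end{Thm}
\begin{proof}
Formula \eqref{eq:formula}, for $A$ and for $A/I$, gives $q\circ E_{\xi,\eta}=E_{\xi,\eta}\circ\tilde q$ on $C_c(G,A)$, and hence on $A\rc G$. If $x\in\ker\tilde q$, then all slices of $x$ lie in $I$, so all elements $u(g)E_{\xi,\eta}(x)u(h)$ lie in the closed ideal $I\rc G$. Proposition \ref{Prop:span} gives $x\in I\rc G$.
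\end{proof}

\begin{Rem}
(1) Of the argument in \cite{Suz}, we have kept the construction of elements of $Q(G)$ and one use of the Hahn--Banach theorem. We do not need the pointwise estimate of \cite[Lemma 3.4]{Suz}, or the mollifiers and the factorization through $C_0(V)\otimes A$ of \cite[Proposition 3.5]{Suz}. Nor do we need \Ws-crossed products, or Kraus's characterization \cite{Kra} of the OAP and the SOAP.

(2) The slice map property of \cite[Section 3.2]{CN} says that if all slices of $x\in A\rc G$ lie in a closed $G$-invariant subspace $X\subset A$, then $x$ is in the closure of $C_c(G,X)$. It follows from Proposition \ref{Prop:span}, because $u(g)Xu(h)\subset C_c(G,X)$. Conversely, it implies the proposition, because the closed span of the slices of $x$ is $G$-invariant (translate $\xi$ and $\eta$ on the right in \eqref{eq:formula}). We thus also obtain this property without weights or a Fej\'er theorem. Unlike \cite{Suz} and \cite{CN}, our argument does not produce an explicit summation formula for $x$.
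\end{Rem}

\end{document}
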